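\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\optLP}{\mathsf{OPT_{LP}}}
\newcommand{\val}{\mathcal{V}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Online Matching on 3-Uniform Hypergraphs\\ with Capacities and Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borst, Kashaev and Koh showed that the optimal competitive ratio for online fractional matching on 3-uniform hypergraphs with vertex arrivals is $(e-1)/(e+1)$. We improve this theorem in two directions.

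First, we give an exact integral version. If every offline vertex has capacity $B$, then the optimal ratio of a deterministic integral algorithm is
\[\frac{(1+1/B)^B-1}{(1+1/B)^B+1}.\]
More generally, for all $k$ and $B$, we characterize the optimal deterministic ratio on $k$-uniform hypergraphs as the value of an explicit finite program.

Second, we show that $(e-1)/(e+1)$ remains optimal for fractional algorithms which may revoke earlier decisions. This answers the fractional 3-uniform case of a question of Borst et al. The bound holds on linear tripartite hypergraphs, and it also holds for single-pass streaming algorithms with $n^{1+c/\log\log n}$ bits of memory. In the streaming model, we match it even when the hyperedges are weighted.
\end{abstract}

\section{Introduction}
In online bipartite matching, one side of a graph is given in advance, and the vertices of the other side arrive one by one and must be matched on arrival. Karp, Vazirani and Vazirani~\cite{KVV} proved that the best competitive ratio of a randomized algorithm is $1-1/e$.

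Two later theorems make this constant more precise. Kalyanasundaram and Pruhs~\cite{KP} allowed each offline vertex to be matched $B$ times, and showed that the optimal deterministic ratio is exactly $1-(1+1/B)^{-B}$. The fractional problem corresponds to the limit $B\to\infty$. Kapralov~\cite{Kap} showed that the barrier $1-1/e$ persists if the algorithm may postpone all decisions to the end, as long as its memory is nearly linear. In this paper, we prove the counterparts of both theorems for 3-uniform hypergraphs.

\subsection{Online hypergraph matching}
An instance is a $k$-uniform hypergraph $\Hyp=(V,W,H)$, in which each hyperedge consists of $k-1$ offline vertices from $V$ and one online vertex from $W$. A hyperedge is revealed when its online vertex arrives. Thus, an online vertex is a request which can be served by any one of several bundles of $k-1$ resources.

With unit capacities, the greedy algorithm has ratio $1/k$. For fractional algorithms, the optimal ratio is $\Theta(1/\log k)$~\cite{BN}, and more precisely $(1+o(1))/\ln k$~\cite{TU}. For $k=3$, Borst, Kashaev and Koh~\cite{BKK} determined it to be
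\[\rho^*:=\frac{e-1}{e+1}\approx 0.4621.\]
Their theorem leaves two questions. One is how much of $\rho^*$ an integral algorithm can obtain at a given capacity. They give a randomized rounding scheme for the case where all vertices have capacity $B$, which loses a term of order $\sqrt{\log B/B}$. The other is whether $\rho^*$ is a consequence of irrevocability. Their hard instance depends on it, and they ask what happens if hyperedges can be removed from the matching.

\subsection{Our contributions}
Our first result determines the optimal deterministic ratio in the model of~\cite{KP}, where offline vertices have capacity $B$ and online vertices have capacity 1.

\begin{definition}\label{def:potential}
Fix $k\ge2$ and $B\ge1$. A \emph{$\rho$-potential} is a sequence $0=y_0\le y_1\le\dots\le y_B=\rho$ such that every tuple $(i_1,\dots,i_{k-1})\in\{0,\dots,B\}^{k-1}$ with $\sum_p y_{i_p}<\rho$ satisfies
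\begin{equation}\label{eq:potential}
\Big(\rho-\sum_{p}y_{i_p}\Big)+B\sum_{p}\big(y_{i_p+1}-y_{i_p}\big)\le 1 .
\end{equation}
We write $\rho(k,B)$ for the largest $\rho$ for which a $\rho$-potential exists.
\end{definition}

The potentials form a finite union of polytopes, one for each choice of the tuples which are required to satisfy $\sum_p y_{i_p}\ge\rho$. So the maximum exists, and it can be computed by solving finitely many linear programs.

\begin{theorem}\label{thm:capacity}
For all $k\ge2$ and $B\ge1$, the optimal competitive ratio of a deterministic integral algorithm on $k$-uniform hypergraphs with offline capacity $B$ is $\rho(k,B)$. For $k=3$, it equals
\[\rho(3,B)=\frac{(1+1/B)^B-1}{(1+1/B)^B+1}.\]
\end{theorem}

The first values are $1/3$, $5/13$ and $37/91$, and $\rho(3,B)=\rho^*-\frac{e}{(e+1)^2B}+O(B^{-2})$. The theorem also says that, for every $k$, an optimal deterministic algorithm needs to remember nothing but the current loads. For the upper bound, the adversary reads a candidate potential off the state of the algorithm, and attacks a tuple at which this candidate violates~\eqref{eq:potential}.

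Our second result shows that irrevocability is not the reason for the upper bound of~\cite{BKK}. A hypergraph is \emph{linear} if any two hyperedges share at most one vertex.

\begin{theorem}\label{thm:robust}
For every $\eps>0$ there is $c>0$ such that the following holds for fractional matching on 3-uniform hypergraphs with unit capacities and vertex arrivals, even if the hypergraph is linear and tripartite.
\begin{enumerate}
\item[(a)] No randomized preemptive algorithm is $(\rho^*+\eps)$-competitive.
\item[(b)] No randomized single-pass streaming algorithm with $n^{1+c/\log\log n}$ bits of memory finds a $(\rho^*+\eps)$-approximation with probability at least $\eps$, where $n$ is the number of vertices.
\end{enumerate}
\end{theorem}

Part (a) is tight by the algorithm of~\cite{BKK}. It also bounds randomized preemptive integral algorithms at every capacity $B$: present each online vertex $B$ times and divide the solution by $B$. Part (b) is tight as well, and this remains true for weighted hyperedges.

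\begin{theorem}\label{thm:weighted}
For every $\eps>0$, there is a deterministic single-pass streaming algorithm for maximum weight fractional matching on 3-uniform hypergraphs with vertex arrivals and weights in $\{1,\dots,M\}$, which has ratio $\rho^*-\eps$ and stores $O(\eps^{-2}|V|\log(2M))$ hyperedges.
\end{theorem}

We do not determine the optimal ratio of \emph{randomized} integral algorithms at any fixed capacity. For $k=3$, our results place it between $\rho(3,B)$ and $\rho^*$.

\subsection{Related work}
The work closest to Theorem~\ref{thm:capacity} is~\cite{KP}, which is the case $k=2$, and~\cite{BKK}, which is the fractional limit for $k=3$. Our algorithm belongs to the {\sc Balance} family of~\cite{KP}, and its analysis follows the online primal-dual method~\cite{BJN,BN}. The adversary is in the spirit of Blackwell's approachability theorem~\cite{Bla}.

Graphs under edge arrivals form the special case of $k=3$ in which all online vertices have degree one. For them, Gamlath et al.~\cite{GKMSW} proved that $1/2$ is optimal. Assadi, Jiang and Xiang~\cite{AJX1,AJX2} recently extended this bound to preemptive and to semi-streaming algorithms. Their result is the closest one to Theorem~\ref{thm:robust}, and our proof builds on their ideas. From them we take the product of Ruzsa--Szemer\'edi type graphs with one factor per round, and the idea of attaching delayed random walks to the vertices and matching them according to their maxima. Their framework is formulated for graphs, where two walks are coupled by reflection. We couple three walks, one of which belongs to the online vertex, and we give a self-contained proof. The nearly orthogonal vectors in Lemma~\ref{lem:lines} go back to~\cite{FLNRRS}. Their use in streaming lower bounds, together with random deletions, is from~\cite{GKK,Kap}.

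Theorem~\ref{thm:weighted} combines the residual weights of Paz and Schwartzman~\cite{PS} with water-filling at every weight level. The latter is familiar from matching with free disposal~\cite{FKMMP,DHKMY,TU}.

\subsection{Paper organization}
Section~\ref{sec:prelim} defines the models. Sections~\ref{sec:algo} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:capacity}. Theorem~\ref{thm:robust} is proved in Section~\ref{sec:robust}, and Theorem~\ref{thm:weighted} in Section~\ref{sec:weighted}.

\section{Preliminaries}\label{sec:prelim}
Let $\delta(v)$ be the set of hyperedges containing $v$, and let $d:=k-1$. With offline capacity $B$, the matching LP and its dual are
\begin{align*}
&\max\Big\{\sum_{h\in H}x_h:\ x(\delta(v))\le B\ \ \forall v\in V,\quad x(\delta(w))\le 1\ \ \forall w\in W,\quad x\ge0\Big\},\\
&\min\Big\{B\sum_{v\in V}z_v+\sum_{w\in W}z_w:\ \sum_{v\in h}z_v\ge1\ \ \forall h\in H,\quad z\ge0\Big\}.
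\end{align*}
Dual solutions are called \emph{fractional covers}. The common optimal value is $\optLP$, and the integral optimum of the primal is $\opt$. The \emph{load} of $v\in V$ is $\ell_v:=x(\delta(v))$, and $\val$ denotes the value obtained by the algorithm. We analyze our algorithms against $\optLP$. Our upper bounds hold against $\opt$, on instances where $\opt$ is arbitrarily large. Hence neither the choice of benchmark nor an additive constant affects the results.

An ordinary online algorithm fixes $x_h$ for all $h\in\delta(w)$ when $w$ arrives. A \emph{preemptive} algorithm may in addition decrease earlier values, and $x$ must be feasible after every arrival. A \emph{single-pass streaming} algorithm with $s$ bits of memory may read $\delta(w)$ and compute freely while $w$ is present, but it carries only $s$ bits to the next arrival. At the end, it outputs a fractional matching supported on hyperedges of the input. Randomized algorithms face an oblivious adversary.

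\section{Optimal integral algorithm for every capacity}\label{sec:algo}
Fix a $\rho$-potential $y$. The \emph{level} of a hyperedge $h$ is $Y(h):=\sum_{v\in h\cap V}y_{\ell_v}$.

\begin{algorithm}[ht]
\caption{{\sc Balance} with a $\rho$-potential $y$}\label{alg:balance}
\begin{algorithmic}
\State \textbf{when $w\in W$ arrives with $\delta(w)\neq\emptyset$:}
\State \quad let $h\in\delta(w)$ minimize $Y(h)$
\State \quad \textbf{if} $Y(h)<\rho$, add $h$ to the matching
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:algo}
Algorithm~\ref{alg:balance} respects the capacities and obtains $\val\ge\rho\,\optLP$.
\end{lemma}
\begin{proof}
A hyperedge containing a vertex of load $B$ has level at least $y_B=\rho$, so it is never added.

Maintain $z_v:=y_{\ell_v}$ for $v\in V$. If $w$ is matched by $h$, set $z_w:=\rho-Y(h)$, where the level is measured before adding $h$. Otherwise set $z_w:=0$. By~\eqref{eq:potential}, each added hyperedge increases the dual objective by at most 1, so this objective never exceeds $\val$. By the choice of $h$, every $h'\in\delta(w)$ satisfies $z_w+Y(h')\ge\rho$ when $w$ arrives. Levels never decrease, so at the end $z/\rho$ is a fractional cover.
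\end{proof}

\begin{lemma}\label{lem:geometric}
Let $b\ge1$ and $E:=(1+b/B)^B$. Then $\rho(k,B)\ge\dfrac{E-1}{b\,(E+k-2)}$.
\end{lemma}
\begin{proof}
Put $a:=1/(E+d-1)$, $y_i:=\frac ab\big((1+b/B)^i-1\big)$ and $\rho:=y_B$. Then $B(y_{i+1}-y_i)=a+by_i$ and $da+b\rho=1$. For a tuple with $Y:=\sum_py_{i_p}<\rho$, the left side of~\eqref{eq:potential} is
\[\rho-Y+da+bY=1-(b-1)(\rho-Y)\le1.\qedhere\]
\end{proof}

\section{Tight upper bound for every capacity}\label{sec:upper}
Fix $\rho>\rho(k,B)$ and a deterministic integral algorithm. We build instances with $\opt\to\infty$ on which $\val\le(\rho+o(1))\opt$. Constants in $O(\cdot)$ depend only on $k$, $B$ and $\rho$.

\subsection{Overview of the construction}
The instance consists of short phases. In a phase, the adversary offers $B+1$ disjoint bundles with the same tuple of loads. Some bundles are taken by the algorithm, and their vertices remain available for later phases. The other bundles are used to full capacity by the offline solution and are then retired.

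The adversary must decide which tuple to offer. It values the vertices of load $i$ at some $y_i\in[0,\rho]$, which is large when such vertices are scarce. These values cannot form a $\rho$-potential, and the next lemma turns this failure into a profitable phase.

\begin{lemma}\label{lem:violate}
Let $y_0=0$ and $y_1,\dots,y_B\in[0,\rho]$, not necessarily monotone. There is a tuple $(i_1,\dots,i_d)$ with $\sum_py_{i_p}<\rho$ which either contains $B$ or violates~\eqref{eq:potential}.
\end{lemma}
\begin{proof}
Suppose not. The tuple $(B,0,\dots,0)$ shows that $y_B=\rho$. Let $\bar y_i:=\min_{j\ge i}y_j$, which is nondecreasing from $0$ to $\rho$. Take a tuple with $\sum_p\bar y_{i_p}<\rho$, and choose $j_p\ge i_p$ with $y_{j_p}=\bar y_{i_p}$. Then $j_p<B$ and $\bar y_{i_p+1}\le y_{j_p+1}$. Since $y$ satisfies~\eqref{eq:potential} at $(j_p)_p$, it follows that $\bar y$ satisfies it at $(i_p)_p$. So $\bar y$ is a $\rho$-potential, contradicting $\rho>\rho(k,B)$.
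\end{proof}

\subsection{Constructing a phase}
Let $C$ be a large integer and $r:=d(B+1)$. There are $C^2$ phases and $rC^2$ offline vertices, all initially \emph{live}. A phase touches $r$ vertices, so every phase has at least $r$ live vertices of load 0 at its disposal. For $1\le i\le B$, let $n_i$ be the current number of live vertices of load $i$.

Let $\psi:[0,\infty)\to[0,\rho]$ be equal to $\rho$ on $[0,r]$, equal to $0$ on $[r+C,\infty)$, and linear in between. A phase proceeds as follows.
\begin{enumerate}
\item Set $y_0:=0$ and $y_i:=\psi(n_i)$ for $i\ge1$. Take a tuple $(i_1,\dots,i_d)$ from Lemma~\ref{lem:violate}.
\item Choose $B+1$ disjoint \emph{bundles}, each consisting of $d$ live vertices with loads $i_1,\dots,i_d$. This is possible because $y_{i_p}<\rho$ implies $i_p=0$ or $n_{i_p}>r$.
\item Send online vertices one at a time. Each forms a hyperedge with every bundle that the algorithm has not yet taken in this phase. Stop as soon as the number of arrivals in the phase is at least $B(B+1-\kappa)$, where $\kappa$ is the number of bundles taken so far.
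\item Retire the vertices of the bundles which were not taken.
\end{enumerate}
If $\kappa$ reaches $B$, then at least $B$ vertices have arrived and the phase stops. Hence the final value of $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\le B\le\gamma:=B(B+1-\kappa).
\end{equation}
Each retired bundle was offered to all arrivals of the phase, and there are at least $\gamma$ of these. The offline solution assigns $B$ of them to each retired bundle, and gains $\gamma$. A vertex is retired only once, so the sum $G$ of these gains is at most $\opt$.

\subsection{Bound for one phase}
Let $\varphi(n):=\int_n^\infty\psi(s)\,ds$, and consider
\[\Psi:=\val-\rho\,G+B\sum_{i=1}^B\varphi(n_i).\]

\begin{lemma}\label{lem:phase}
Each phase increases $\Psi$ by at most $O(1/C)$.
\end{lemma}
\begin{proof}
Write $Y:=\sum_py_{i_p}<\rho$. If the tuple does not contain $B$, let $P:=B\sum_p(y_{i_p+1}-y_{i_p})$. If it does, then $\kappa=0$ and we let $P:=0$.

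The change $\Delta n_i$ has absolute value at most $r$, and $\varphi'=-\psi$ is $(\rho/C)$-Lipschitz. So the last term of $\Psi$ changes by
\[-B\sum_{i=1}^By_i\,\Delta n_i+O(1/C)=-\kappa P+\gamma Y+O(1/C).\]
Here we used that $\kappa$ bundles move up by one unit of load, that $\gamma/B$ bundles are retired, and that $y_0=0$. Therefore
\[\Delta\Psi=\kappa(1-P)-\gamma(\rho-Y)+O(1/C).\]
If $\kappa=0$, we are done. Otherwise the tuple violates~\eqref{eq:potential}, which means $1-P<\rho-Y$, and the claim follows from~\eqref{eq:kappa}.
\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Initially $\Psi=B^2\varphi(0)=O(C)$. By Lemma~\ref{lem:phase} and $\varphi\ge0$, after $C^2$ phases we have $\val\le\rho\,G+O(C)$, while $\opt\ge G\ge BC^2$. Letting $C\to\infty$ and then $\rho\downarrow\rho(k,B)$ shows that no deterministic algorithm beats $\rho(k,B)$. By Lemma~\ref{lem:algo}, this ratio is attained.

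It remains to evaluate $\rho(3,B)$. Let $\beta:=1+1/B$ and $E:=\beta^B$. Lemma~\ref{lem:geometric} with $b=1$ gives $\rho(3,B)\ge(E-1)/(E+1)$. Suppose that $y$ is a $\rho$-potential for some larger $\rho$, and define
\[p_i:=\frac{\beta^i}{E+1},\qquad u_i:=y_i+\frac{1-\rho}2,\qquad \xi_i:=B(u_{i+1}-u_i)-u_i .\]
Then $u_0<p_0$ and $u_B>p_B$. Condition~\eqref{eq:potential} says that
\begin{equation}\label{eq:xi}
u_i+u_j<1\quad\Longrightarrow\quad\xi_i+\xi_j\le0 .
\end{equation}
Let $t\in\{1,\dots,B\}$ be the least index with $u_t>p_t$. Whenever $i+j\le t-1$, we have
\[u_i+u_j\le p_i+p_j\le p_0+p_{i+j}<p_0+p_B=1,\]
so~\eqref{eq:xi} applies. For $i\le j$ with $i+j=t-1$, this gives both $\xi_i\le0$ and $\xi_i+\xi_j\le0$. Hence $\beta^{-i}\xi_i+\beta^{-j}\xi_j\le\beta^{-j}(\xi_i+\xi_j)\le0$. Solving the recurrence $u_{i+1}=\beta u_i+\xi_i/B$ and pairing $i$ with $t-1-i$, we obtain
\[u_t=\beta^tu_0+\frac{\beta^{t-1}}B\sum_{i=0}^{t-1}\beta^{-i}\xi_i\le\beta^tu_0<p_t,\]
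a contradiction.
\end{proof}

\begin{remark}
For larger $k$, the potentials of Lemma~\ref{lem:geometric} need not be optimal. For $k=8$ and $B=2$, the best choice of $b$ gives $1/(4\sqrt7-4)<0.152$, whereas $(0,\frac1{19},\frac3{19})$ is a potential with $\rho=\frac3{19}>0.157$.
\end{remark}

\section{Tight upper bound for preemptive and streaming algorithms}\label{sec:robust}
From now on, $k=3$ and all capacities are 1.

\subsection{Overview of the construction}
A preemptive algorithm can repair any mistake that it later discovers. So we hide the optimal matching among many other hyperedges, which together have a small fractional cover.

\begin{proposition}\label{prop:family}
For every $\eps>0$ there are $T\in\mathbb N$ and $c>0$ such that the following holds for infinitely many $n$. There are $K\ge n^{c/\log\log n}$, $\Lambda\ge cn$, and a linear tripartite instance for every $(j_1,\dots,j_T)\in[K]^T$. All instances have the same $n$ vertices, the online vertices arrive in the same $T$ rounds, and:
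\begin{enumerate}
\item[(i)] The hyperedges of round $t$ are partitioned into classes $H_{t,1},\dots,H_{t,K}$, which depend only on $j_1,\dots,j_{t-1}$.
\item[(ii)] The instance has a matching of size $\Lambda$.
\item[(iii)] The hyperedges outside $\bigcup_tH_{t,j_t}$ have a fractional cover of value at most $(\rho^*+\eps)\Lambda$.
\end{enumerate}
\end{proposition}

Every vertex will carry a subset of $[m]$ whose size performs a random walk. A hyperedge is revealed only if the current sets of its three vertices partition $[m]$. Outside the hidden class $H_{t,j_t}$, the three sets go on to receive the same updates, so they remain a partition. Their final sizes then give the cover. Inside the hidden class, the three futures can be chosen freely. This allows the offline solution to match a vertex at the moment when its set is largest.

\subsection{A random process on subsets}
Let $\Gamma:=[m]^2$. An \emph{update} $(i,i')\in\Gamma$ maps $S\subseteq[m]$ to $S\cup\{i\}$ if $i'\in S$, and to $S\setminus\{i\}$ otherwise. This is the Moran model~\cite{Mor}. By a \emph{partition} we mean an ordered triple $\mathbf S=(S_0,S_1,S_2)$ of disjoint, possibly empty, sets with union $[m]$. Applying the same update to the three sets of a partition gives a partition.

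Under independent uniform updates, $|S|$ is a martingale with steps in $\{-1,0,1\}$, and it is almost surely absorbed at $0$ or $m$. By optional stopping, a singleton reaches size $i$ with probability $1/i$. So its maximum size equals $i$ with probability
\[q(i):=\frac1{i(i+1)}\quad(1\le i<m),\qquad q(m):=\frac1m.\]

For a run of $L$ updates, the \emph{peak time} is the first time at which the size attains its maximum over the run, the start included. The \emph{peak set} is the set at that time. For $S\ne\emptyset$, let $q_L(S)$ be the probability that the peak set is $S$ when the run starts from a uniformly random singleton. By symmetry, $q_L(S)\to q(|S|)/\binom m{|S|}$ as $L\to\infty$. We put $q_L(\emptyset):=1$.

\begin{lemma}\label{lem:design}
For every $\eps>0$ there are $m,L\ge1$ and nonnegative rational weights $\pi(\mathbf S)$ on the partitions, with total weight $|\pi|$, such that
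\begin{gather}
\sum_{\mathbf S:\,S_p=S}\pi(\mathbf S)\le q_L(S)\qquad\text{for all }p\in\{1,2\}\text{ and }S\subseteq[m],\label{eq:supply}\\
2+\sum_{\mathbf S}\pi(\mathbf S)\,|S_0|\le(\rho^*+\eps)\,m\,|\pi|.\label{eq:ratio}
\end{gather}
\end{lemma}
\begin{proof}
Let $m$ be odd and $a:=1/(e+1)$. We first put weights on the size triples $(|S_0|,|S_1|,|S_2|)$.
\begin{itemize}
\item For $m/2<i\le m$, both $(0,i,m-i)$ and $(0,m-i,i)$ get weight $q(i)$.
\item For $am\le i<m/2$, the triple $(m-2i,i,i)$ gets weight $q(i)-q(m-i)\ge0$.
\end{itemize}
For $p\in\{1,2\}$, the total weight with $|S_p|=i$ is at most $q(i)$ if $i\ge1$, and it is $1/m$ if $i=0$. Spread each weight uniformly over the partitions with these sizes, and call the result $\pi^\circ$. As $m\to\infty$, Riemann sums give
\begin{align*}
m|\pi^\circ|&\to4+\int_a^{1/2}\Big(\frac1{s^2}-\frac1{(1-s)^2}\Big)ds=\frac1a+\frac1{1-a},\\
\sum_{\mathbf S}\pi^\circ(\mathbf S)|S_0|&\to\int_a^{1/2}(1-2s)\Big(\frac1{s^2}-\frac1{(1-s)^2}\Big)ds=\frac1a-\frac1{1-a}-2\ln\frac{1-a}a .
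\end{align*}
The logarithm equals 1, so $\big(2+\sum\pi^\circ(\mathbf S)|S_0|\big)/(m|\pi^\circ|)\to1-2a=\rho^*$. Hence~\eqref{eq:ratio} holds for $\pi:=(1-\eps')\pi^\circ$ if $m$ is large and $\eps'>0$ is a small rational. Then~\eqref{eq:supply} holds for all large $L$.
\end{proof}

\subsection{Hiding a direction}
\begin{lemma}\label{lem:lines}
For every $R\in\mathbb N$ and $\eta\in(0,1)$ there is $A\in\mathbb N$ such that, for all $N\ge2/\eta$, there is a set $Z$ of size $(RN)^{AN}$ with the following structure. For every \emph{direction} $j\in[2^N]$, there are a labelling $\lambda_j:Z\to\{0,\dots,R-1\}$, a partition of $Z$ into \emph{$j$-lines}, and a set $\partial_j\subseteq Z$ of size at most $\eta|Z|$, such that
\begin{enumerate}
\item[(a)] $\lambda_j$ takes each value exactly once on every $j$-line;
\item[(b)] for $j'\ne j$, any two points outside $\partial_j$ on a common $j'$-line have the same label $\lambda_j$.
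\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta:=\eta/(2R)$ and choose $A$ with $A^\theta\ge4$. A word in $[A]^N$ agrees in at least $\theta N$ positions with at most $2^NA^{N-\theta N}\le2^{-N}A^N$ words. So we can greedily pick $2^N$ words, any two of which agree in fewer than $\theta N$ positions. Their indicator vectors $a_j\in\{0,1\}^{N\times A}$ satisfy $\langle a_j,a_j\rangle=N$, and $0\le\langle a_j,a_{j'}\rangle<\theta N$ for $j\ne j'$.

Let $Z:=\mathbb Z_{RN}^{N\times A}$. For $\zeta\in Z$, regard $\langle\zeta,a_j\rangle$ as an element of $\{0,\dots,RN-1\}$. It is uniform if $\zeta$ is uniform. Define
\[\lambda_j(\zeta):=\big\lfloor\langle\zeta,a_j\rangle/N\big\rfloor,\qquad\partial_j:=\{\zeta:\ \langle\zeta,a_j\rangle\bmod N<\eta N/2\}.\]
The density of $\partial_j$ is at most $\eta/2+1/N\le\eta$. Each orbit of $\zeta\mapsto\zeta+a_j$ has length $RN$. Cut it into runs of $R$ consecutive points, and let these be the $j$-lines. Adding $a_j$ increases $\lambda_j$ by 1 modulo $R$, which gives (a).

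For (b), the two points are $\zeta$ and $\zeta'=\zeta+ia_{j'}$ with $0\le i<R$. Passing from $\zeta'$ to $\zeta$ subtracts a nonnegative number smaller than $R\theta N=\eta N/2$ from the inner product with $a_j$. Since $\zeta'\notin\partial_j$, the label does not change.
\end{proof}

\subsection{Constructing the hypergraph}
Take $m,L,\pi$ from Lemma~\ref{lem:design}, and an integer $D\geq 1$ such that $D/m$ and all $D\pi(\mathbf S)$ are integers. Let $T\ge2L$ and $\eta$ be constants to be chosen later. Identify $\Gamma$ with the group $\mathbb Z_{m^2}$. Apply Lemma~\ref{lem:lines} with $R=|\Gamma|^T$, identify the labels with the elements of the group $\Gamma^T$, and put $K:=2^N$.

\paragraph{Vertices.} There are three parts, of which part 0 is online. A \emph{type} has a part, a birth time and a starting set. For every birth time $\tau\in\{0,\dots,T-1\}$, we create
\begin{itemize}
\item in each of the parts 1 and 2, $D/m$ types for every singleton and $D$ types with starting set $\emptyset$;
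\item in part 0, $D\pi(\mathbf S)$ types with starting set $S_0$, for every partition $\mathbf S$.
\end{itemize}
A vertex is a type together with a vector $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_T)\in Z^T$. The number of vertices is $n_0:=TD(4+|\pi|)|Z|^T$.

\paragraph{Sets.} Given $j_1,\dots,j_T$, define for each vertex
\[\sigma_t:=\lambda_{j_1}(\zeta_1)+\dots+\lambda_{j_t}(\zeta_t)\in\Gamma^T,\qquad\sigma_0:=0.\]
A vertex born at time $\tau$ holds its starting set at time $\tau$. At every time $t\in\{\tau+1,\dots,T\}$, its set receives the update $\sigma_t[t]$, the $t$th entry of $\sigma_t$.

\paragraph{Hyperedges.} In round $t\in[T]$, the online vertices born at time $t-1$ arrive. Such a vertex forms a hyperedge with a vertex of part 1 and a vertex of part 2, both born by time $t-1$, whenever
\begin{enumerate}
\item[(H1)] their three sets at time $t-1$ form a partition;
\item[(H2)] they agree in $\zeta_{t+1},\dots,\zeta_T$ and in the entries $t,\dots,T$ of $\sigma_{t-1}$;
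\item[(H3)] their three points $\zeta_t$ lie on a common $j$-line for some $j$.
\end{enumerate}
The hyperedge belongs to $H_{t,j}$ for the least such $j$. These classes depend only on $j_1,\dots,j_{t-1}$.

\subsection{Bounds on the matching and the cover}
In this subsection, $j_1,\dots,j_T$ are fixed. If $\boldsymbol\zeta$ is uniform in $Z^T$, then its labels are independent and uniform by Lemma~\ref{lem:lines}(a). Hence $\sigma_1,\dots,\sigma_T$ are independent and uniform in $\Gamma^T$.

\begin{lemma}\label{lem:cover}
The hyperedges outside $\bigcup_tH_{t,j_t}$ have a fractional cover of value at most
\[(\rho^*+\eps)\,TD|\pi||Z|^T+T\eta\,n_0.\]
\end{lemma}
\begin{proof}
Call a vertex \emph{exceptional} if $\zeta_t\in\partial_{j_t}$ for some $t$. There are at most $T\eta n_0$ of these, and we give them value 1. Every other vertex gets value $|S|/m$, where $S$ is its set at time $T$.

Consider a hyperedge in $H_{t,j}$ with $j\ne j_t$ and no exceptional vertex. By Lemma~\ref{lem:lines}(b), its vertices have the same label $\lambda_{j_t}(\zeta_t)$. By (H2), they then receive the same updates at times $t,\dots,T$. By (H1), their sets at time $T$ form a partition, so their values sum to 1.

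Over the vertices of one type, the updates are independent and uniform. By the martingale property, the final sets have the same total size as the starting sets. This total is $TD|Z|^T\big(2+\sum_{\mathbf S}\pi(\mathbf S)|S_0|\big)$, and~\eqref{eq:ratio} completes the proof.
\end{proof}

\begin{lemma}\label{lem:opt}
There is a matching of size $\Lambda_0:=(T-2L+1)\,D|\pi||Z|^T$.
\end{lemma}
\begin{proof}
For an offline vertex born at time $\tau\le T-L$, define its peak time and peak set from its run over the times $\tau,\dots,\tau+L$. For an online vertex, define them to be its birth time and starting set. We will use a vertex only in the round following its peak time, so different rounds do not conflict.

Fix $t$ with $L\le t-1\le T-L$. Partition $Z^T$ into \emph{cells} according to the $j_t$-line containing $\zeta_t$, the points $\zeta_{t+1},\dots,\zeta_T$, and the entries $t,\dots,T$ of $\sigma_{t-1}$. Vertices in a common cell satisfy (H2) and (H3).

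We claim that if $\boldsymbol\zeta$ is uniform in a cell $F$, then the updates $\sigma_1[1],\dots,\sigma_T[T]$ are still independent and uniform. The first $t-1$ updates are independent of the data defining the cell, so their joint law is unchanged. Now condition also on $\zeta_1,\dots,\zeta_{t-1}$. The point $\zeta_t$ is uniform on a $j_t$-line, so $\lambda_{j_t}(\zeta_t)$ is uniform in $\Gamma^T$. For $s\ge t$, the update $\sigma_s[s]$ is the $s$th entry of this label plus a constant. This proves the claim.

Summing over the birth times $t-1-L,\dots,t-1$, we see that each offline part has exactly $D|F|q_L(S)$ vertices in $F$ with peak time $t-1$ and peak set $S$. For $S=\emptyset$, these are the vertices born empty at time $t-1$. In part 0, the corresponding number is $D|F|\sum_{\mathbf S:S_0=S}\pi(\mathbf S)$. By~\eqref{eq:supply}, we can select pairwise disjoint triples of such vertices, $D|F|\pi(\mathbf S)$ of them with peak sets $\mathbf S$ for every partition $\mathbf S$. These triples also satisfy (H1), so they are hyperedges of round $t$. Summing over $F$ and $t$ gives $\Lambda_0$.
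\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
The ratio $n_0/\Lambda_0$ does not depend on $\eta$ or $N$. Choosing $T$ large and then $\eta$ small, the cover of Lemma~\ref{lem:cover} has value at most $(\rho^*+2\eps)\Lambda_0$. After rescaling $\eps$, properties (i)--(iii) hold.

To make the instances linear, take a prime $Q$ with $n_0^3<Q\le2n_0^3$, and fix an injection $\iota$ from the triples of vertices into $\mathbb Z_Q$. Replace each vertex $v$ by copies $(v,i)$ for $i\in\mathbb Z_Q$. Replace each hyperedge $h=(v_0,v_1,v_2)$ by the $Q$ hyperedges
\[\big\{(v_0,i),\ (v_1,i+\iota(h)),\ (v_2,i+2\iota(h))\big\},\qquad i\in\mathbb Z_Q,\]
in the same round and class. Any two vertices of such a hyperedge determine $\iota(h)$ and $i$, so the result is linear. Matchings and covers carry over with their values multiplied by $Q$. Thus (i)--(iii) hold with $n:=Qn_0$ and $\Lambda:=Q\Lambda_0$. Finally, $\log n=\Theta(N\log N)$ as $N\to\infty$, so $K=2^N=n^{\Omega(1/\log\log n)}$.
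\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:robust}]
It suffices to prove both bounds with $\rho^*+O(\eps)$ in place of $\rho^*+\eps$, for small $\eps$. Take the instances of Proposition~\ref{prop:family}, with $j_1,\dots,j_T$ independent and uniform. The input distributions below do not depend on the algorithm, so we may fix its random bits.

\medskip\noindent\textbf{Preemptive algorithms.}
At the end of round $t$, the algorithm holds a fractional matching of value at most $n$, which is independent of $j_t$ by (i). Its expected mass on $H_{t,j_t}$ is therefore at most $n/K$, and this mass can only decrease afterwards. By (iii) and weak duality,
\[\mathbb E[\val]\le(\rho^*+\eps)\Lambda+Tn/K=(\rho^*+\eps+o(1))\Lambda.\]
Together with (ii), this proves (a).

\medskip\noindent\textbf{Streaming algorithms.}
Delete every hyperedge independently with probability $\eps$ before presenting the instance. By (ii) and Chebyshev's inequality, $\opt\ge(1-2\eps)\Lambda$ with probability $1-o(1)$. Suppose that the algorithm has $s\le n\sqrt K$ bits of memory, and put $r:=\eps\Lambda/T$. Let $\mathcal E_t$ be the event that the support of the output contains at least $r$ hyperedges of $H_{t,j_t}$, and contains no deleted hyperedge of this class. We show that $\Pr[\mathcal E_t]=o(1)$.

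Condition on the directions and deletions of the rounds before $t$. Let $X_j$ record the deletions in $H_{t,j}$, let $\Pi$ be the memory after round $t$, and let $J:=j_t$. Let $U$ consist of the later directions and of the deletion coins for all possible hyperedges of later rounds. The variables $X_1,\dots,X_K,J,U$ are independent. Moreover, $\Pi$ is a function of $X_1,\dots,X_K$, and the output is a function of $(\Pi,J,U)$. Hence the mutual information, in bits, satisfies
\[I(X_J;\Pi\mid J,U)=\frac1K\sum_{j=1}^KI(X_j;\Pi)\le\frac{I(X_1,\dots,X_K;\Pi)}K\le\frac sK .\]
The left side is the Kullback--Leibler divergence between the true law of $(X_J,\Pi,J,U)$ and the law in which the deletions $X_J$ are drawn afresh. Under the latter law, $\mathcal E_t$ has probability at most $(1-\eps)^r\le2^{-\eps r}$. Applying the data processing inequality to the indicator of $\mathcal E_t$ gives
\[\frac sK\ge\eps r\Pr[\mathcal E_t]-1 .\]
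Since $r=\Omega(n)$ and $s/K=o(n)$, we get $\Pr[\mathcal E_t]=o(1)$.

If no $\mathcal E_t$ occurs, then a valid output has mass at most $Tr=\eps\Lambda$ on $\bigcup_tH_{t,j_t}$. By (iii), its value is at most $(\rho^*+2\eps)\Lambda$. So the algorithm beats the ratio $(\rho^*+2\eps)/(1-2\eps)$ only with probability $o(1)$. As $n\sqrt K=n^{1+\Omega(1/\log\log n)}$, this proves (b).
\end{proof}

\section{Streaming algorithm for weighted hypergraphs}\label{sec:weighted}
Now every hyperedge has a weight $\omega(h)\in[M]$. The LP maximizes $\sum_h\omega(h)x_h$, and a fractional cover must satisfy $\sum_{v\in h}z_v\ge\omega(h)$. We use the function $f(x):=e^x/(e+1)$ of~\cite{BKK}, and put $g:=f-f(0)$. Note that $g(1)=\rho^*=1-2f(0)$. Let $0<\eps<\rho^*$ and $\alpha:=1/\lceil1/\eps\rceil$.

Each offline vertex $v$ has a load $\ell_v(\theta)\in\{0,\alpha,2\alpha,\dots,1\}$ for every weight level $\theta\in\{1,2,\dots\}$, initially zero. For $v\in V$ and $h=\{u,v,w\}$ with $w\in W$, define
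\[\theta_v:=|\{\theta:\ell_v(\theta)=1\}|,\qquad z_v:=\sum_\theta g(\ell_v(\theta)),\qquad\Delta(h):=\rho^*\omega(h)-z_u-z_v .\]
We call $h$ a \emph{candidate} if $\Delta(h)>\eps\,\omega(h)$. The variables $z_w$ below start at zero and serve only the analysis.

\begin{algorithm}[ht]
\caption{Water-filling on residual weights}\label{alg:weighted}
\begin{algorithmic}
\State \textbf{when $w\in W$ arrives, repeat at most $1/\alpha$ times, while $\delta(w)$ contains a candidate:}
\State \quad store a candidate $h=\{u,v,w\}$ with maximum $\Delta(h)$, and increase $z_w$ by $\alpha\Delta(h)$
\State \quad let $r:=\omega(h)-\theta_u-\theta_v$
\State \quad increase $\ell_u(\theta_u+i)$ and $\ell_v(\theta_v+i)$ by $\alpha$, simultaneously for all $i\in[r]$
\State \Return a maximum weight fractional matching of the stored hypergraph $\Hyp'$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
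Since $z_v\ge\rho^*\theta_v$, every iteration has $\eps\,\omega(h)<\Delta(h)\le\rho^*r$. In particular, $r>\eps\,\omega(h)>0$. By induction, $\ell_v(\theta)$ is nonincreasing in $\theta$ and at most 1, because the raised interval begins directly after the full levels.

\medskip\noindent\textbf{Memory.}
An iteration with $v\in h$ and $2^i\le\omega(h)<2^{i+1}$ increases $\sum_{\theta\le2^{i+1}}\ell_v(\theta)$ by $\alpha r\ge\alpha\eps2^i$. So there are at most $2/(\alpha\eps)$ such iterations for each $v$ and $i$, and $O(\eps^{-2}|V|\log(2M))$ iterations in total. The loads can be recomputed from the list of stored hyperedges, kept in order and with repetitions.

\medskip\noindent\textbf{The vector $z$ nearly covers $\Hyp$.}
The deficit $\Delta(h)$ never increases. If $h\in\delta(w)$ is still a candidate after $w$ has been processed, then all $1/\alpha$ iterations took place, and so $z_w\ge\Delta(h)$. Otherwise $\Delta(h)\le\eps\,\omega(h)$. In both cases $\sum_{v\in h}z_v\ge(\rho^*-\eps)\omega(h)$, and thus
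\begin{equation}\label{eq:w1}
\sum_{v\in V\cup W}z_v\ge(\rho^*-\eps)\,\optLP(\Hyp).
\end{equation}

\medskip\noindent\textbf{The cost of an iteration.}
Raising a load $\ell$ by $\alpha$ increases $g(\ell)$ by at most $\alpha e^\alpha f(\ell)$. We have $f=f(0)+g$, and none of the $2r$ raised loads is full. So the sum of $f$ over these loads is at most
\[2f(0)\,r+(z_u-\rho^*\theta_u)+(z_v-\rho^*\theta_v)=2f(0)\,r+\rho^*r-\Delta(h)=r-\Delta(h).\]
Including the increase of $z_w$, the iteration increases $\sum_vz_v$ by at most $e^\alpha\cdot\alpha r$.

\medskip\noindent\textbf{The value of $\Hyp'$.}
Let $y$ be an optimal fractional cover of $\Hyp'$, and consider
\[\Phi:=\sum_{v\in V}\int_0^{y_v}\ell_v(\lceil s\rceil)\,ds\le\sum_{v\in V}y_v .\]
A stored hyperedge satisfies $(y_u-\theta_u)+(y_v-\theta_v)\ge r-y_w$. Hence its iteration increases $\Phi$ by
\[\alpha\min\{r,(y_u-\theta_u)^+\}+\alpha\min\{r,(y_v-\theta_v)^+\}\ge\alpha(r-y_w).\]
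Each $w$ has at most $1/\alpha$ iterations. So the sum of $\alpha r$ over all iterations is at most $\Phi+\sum_{w\in W}y_w\le\optLP(\Hyp')$. It follows that $\sum_vz_v\le e^\alpha\optLP(\Hyp')$. With~\eqref{eq:w1}, the ratio is at least $e^{-\alpha}(\rho^*-\eps)\ge\rho^*-2\eps$, and rescaling $\eps$ finishes the proof.
\end{proof}

\section{Concluding remarks}
On 3-uniform hypergraphs, we now know the exact deterministic ratio at every capacity. We also know that its limit $(e-1)/(e+1)$ cannot be exceeded by randomization, by preemption, or by postponing decisions within nearly linear memory.

The main question which this paper leaves unanswered is the optimal randomized integral ratio at a fixed capacity, above all for $B=1$. The adversary of Section~\ref{sec:upper} observes the realized loads, so it says nothing about this case. It would also be interesting to know whether preemption helps deterministic algorithms at a fixed capacity. Finally, for $k\ge4$ we describe $\rho(k,B)$ by a finite program, and we do not have a closed form for it.

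\begin{thebibliography}{99}
\bibitem{AJX1} S.~Assadi, M.~Jiang and M.~Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. arXiv:2607.14644, 2026.
\bibitem{AJX2} S.~Assadi, M.~Jiang and M.~Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{Bla} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6:1--8, 1956.
\bibitem{BKK} S.~Borst, D.~Kashaev and Z.~K.~Koh. Online matching on 3-uniform hypergraphs. \emph{Math. Program.}, 2026. arXiv:2402.13227.
\bibitem{BJN} N.~Buchbinder, K.~Jain and J.~Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. In \emph{ESA}, pages 253--264, 2007.
\bibitem{BN} N.~Buchbinder and J.~Naor. Online primal-dual algorithms for covering and packing. \emph{Math. Oper. Res.}, 34(2):270--286, 2009.
\bibitem{DHKMY} N.~R.~Devanur, Z.~Huang, N.~Korula, V.~Mirrokni and Q.~Yan. Whole-page optimization and submodular welfare maximization with online bidders. In \emph{EC}, 2013.
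\bibitem{FKMMP} J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan and M.~P\'al. Online ad assignment with free disposal. In \emph{WINE}, 2009.
\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.
\bibitem{GKMSW} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson and D.~Wajc. Online matching with general arrivals. In \emph{FOCS}, pages 26--37, 2019.
\bibitem{GKK} A.~Goel, M.~Kapralov and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.
\bibitem{KP} B.~Kalyanasundaram and K.~R.~Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoret. Comput. Sci.}, 233:319--325, 2000.
\bibitem{Kap} M.~Kapralov. Better bounds for matchings in the streaming model. In \emph{SODA}, 2013.
\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, pages 352--358, 1990.
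\bibitem{Mor} P.~A.~P.~Moran. Random processes in genetics. \emph{Proc. Cambridge Philos. Soc.}, 54:60--71, 1958.
\bibitem{PS} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.
\bibitem{TU} T.~Tr\"obst and R.~Udwani. Almost tight bounds for online hypergraph matching. \emph{Oper. Res. Lett.}, 55:107143, 2024.
\end{thebibliography}

\end{document}
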